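\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}
\def\bC{\mathbb C}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bH{\mathbb H}
\def\rA{\mathrm A}\def\rD{\mathrm D}\def\rE{\mathrm E}
\def\Pic{\operatorname{Pic}}\def\Tr{\operatorname{Tr}}
\title{\bf Wall Crossing and \\ Exceptional Components on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki showed that an invariant chain of $n$ rational curves, for a positive entropy automorphism of a non-projective K3 surface, may be hyperbolic or may lie in a rotation domain of rank $1$ or $2$. We prove that the hyperbolic case and the rank $1$ case each occur on infinitely many K3 surfaces for every $n$ in the optimal range $1\le n\le 18$, and that the rank $2$ case occurs for every $n\le 14$. Hyperbolicity is detected by wall crossing along closed geodesics of arithmetic hyperbolic $3$-manifolds.
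\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f$ be an automorphism of a K3 surface $X$. The largest open set on which its iterates are locally equicontinuous is its {\sl Fatou set}. An invariant component $U$ of this set is a {\sl rotation domain of rank $r$} if the iterates of $f|_U$ are dense in a compact group whose identity component is a real $r$-torus; see Bedford and Kim \cite{BK}.

The first rotation domains on K3 surfaces were found by McMullen \cite{M1}, and further ones by Oguiso \cite{O2} and by Iwasaki and Takada \cite{IT}. These surfaces are non-projective; a projective example was recently given by Cao \cite{Cao}. We stay in the non-projective setting. Write $f^*\eta=\delta\eta$ for a nonzero holomorphic $2$-form $\eta$, and assume throughout that
\begin{itemize}
\item[(A)] the {\sl twist number} $\delta$ is conjugate to a Salem number.
\end{itemize}
The curves in $X$ then form a finite union $\mathcal E(X)$ of $(-2)$-curves. Its connected components, the {\sl exceptional components}, are of Dynkin type $\rA$, $\rD$ or $\rE$. An $f$-invariant component $E$ has {\sl trivial symmetry} if $f$ preserves each of its curves, and {\sl reflectional symmetry} if $f$ permutes them with order $2$. Iwasaki \cite[Problem 1.1]{I} asked which of the following cases takes place:
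\begin{itemize}\setlength{\itemsep}{-1pt}
\item[(R1)] $E$ lies in a rotation domain of rank $1$;
\item[(R2)] $E$ lies in a rotation domain of rank $2$;
\item[(Hy)] $E$ is hyperbolic, with a stable curve and an unstable curve attached to it.
\end{itemize}

\begin{theorem}[{Iwasaki \cite[Theorem 1.2]{I}}]\label{thm:I}
Components of type $\rD$ or $\rE$, and components of type $\rA$ with reflectional symmetry, are in case {\rm(R1)}. Each of {\rm(R1)}, {\rm(R2)}, {\rm(Hy)} occurs for some component of type $\rA$ with trivial symmetry.
\end{theorem}

The second assertion rests on a finite list of examples \cite[Table 8.1]{I}. For type $\rA_n$ this list realizes (Hy) for $n=1,6,11$, (R2) for $n=1,2,6,7$, and (R1) for $n=2$. Squares of the reflectional examples in \cite{I} also give (R1) for $n=4,6,10,12,13$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a connected Dynkin diagram of type $\rA$, $\rD$ or $\rE$ with $n$ vertices. If $n\ge19$, there is no exceptional component of type $D$. If $n\le18$, then for components of type $D$ with trivial symmetry the following hold.
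\begin{enumerate}\setlength{\itemsep}{-1pt}
\item[\rm(i)] If $D=\rA_n$, case {\rm(Hy)} occurs on infinitely many non-isomorphic K3 surfaces. For $n\ge2$ these can be taken to have Picard number $18$ and no other exceptional component.
\item[\rm(ii)] For every $D$, case {\rm(R1)} occurs on infinitely many non-isomorphic K3 surfaces.
\item[\rm(iii)] If $D=\rA_n$ with $n\le14$, case {\rm(R2)} occurs.
\end{enumerate}
\end{theorem}

So all three cases occur for each individual $\rA_n$ with $n\le14$. Moreover, the first half of Theorem \ref{thm:I} is sharp diagram by diagram.

\begin{corollary}
Among the pairs of a Dynkin type and a symmetry that occur at all, those which force {\rm(R1)} are exactly the ones other than $(\rA_n,\text{trivial})$.
\end{corollary}

\begin{remark}
We do not settle (R2) for $15\le n\le18$. Nor do we prove that the three cases are exhaustive for type $\rA$ with trivial symmetry; the obstacle is that we cannot show that the multipliers are algebraic and non-resonant in general. For $D=\rA_n$ with $n\ge2$, the examples in (ii) are squares of automorphisms with reflectional symmetry, so they are not genuine in the sense of \cite[Remark 1.3]{I}.
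\end{remark}

In \cite{I} the multipliers of $E$ are found from Lefschetz-type formulas. This requires $f$ to have very few fixed points, and hence bounded entropy. Assertion (i) needs a different method. In \S\ref{sec:geo} we attach K3 surface automorphisms to closed geodesics in an arithmetic hyperbolic $3$-manifold. In \S\ref{sec:hy} we write the logarithm of the modulus of a multiplier as an integral along the geodesic. Near a point where $\rA_n$ grows to $\rA_{n+1}$, a flop makes this integral diverge, and closed geodesics passing close to such a point are shown to be hyperbolic examples. The flop is the one behind the non-separatedness of the moduli space of marked K3 surfaces \cite{At,BR}, and the use of periodic orbits is in the spirit of Liv\v{s}ic \cite{Li}. Assertion (ii) is proved in \S\ref{sec:r1}. In \S\ref{sec:r2} we prove (iii) with the fixed point formulas of \cite{I}, applied to new lattice constructions and to cyclic covers.

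\section{Multipliers and Lattices}\label{sec:pre}

The following known fact (cf.\ \cite{M1,O1}) gives the bound $n\le18$. It also shows that the non-degeneracy of $\Pic(X)$, assumed in \cite{I}, follows from (A).

\begin{lemma}\label{lem:pic}
The lattice $\Pic(X)$ is negative definite of rank at most $18$.
\end{lemma}
\begin{proof}
The rational subspace $\Pic(X)^\perp$ is $f^*$-invariant and has $\delta$ as an eigenvalue. Hence it has the eigenvalues $\lambda^{\pm1}$, where $\lambda$ is the Salem number conjugate to $\delta$. The corresponding eigenvectors are independent isotropic real $(1,1)$-classes. Together with $\operatorname{Re}\eta$ and $\operatorname{Im}\eta$ they span a space of signature $(3,1)$ orthogonal to $\Pic(X)$.
\end{proof}

Let $E=C_1\cup\dots\cup C_n$ be a chain of type $\rA_n$ with trivial symmetry. After contracting $E$, the germ of $f$ lifts through $\bC^2\to\bC^2/\bZ_{n+1}$. Let $J$ be the Jacobian matrix of a lift at the origin. Its eigenvalues $\alpha_1=\delta^{1/2}\alpha$ and $\alpha_2=\delta^{1/2}\alpha^{-1}$ are the {\sl multipliers} of $E$.

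\begin{proposition}[\cite{I}]\label{prop:mult}
In this situation the following hold.
\begin{enumerate}\setlength{\itemsep}{-1pt}
\item[\rm(1)] If $n\ge2$, then, up to exchanging $\alpha_1$ and $\alpha_2$, the multiplier of $f|_{C_1}$ at $C_1\cap C_2$ is $\alpha_2^n/\alpha_1$. It has modulus $1$ if and only if $|\alpha|=1$.
\item[\rm(2)] If $|\alpha|\neq1$, then $E$ is in case {\rm(Hy)}.
\item[\rm(3)] Let $\alpha$ be algebraic of modulus $1$. Then $E$ is in case {\rm(R1)} if $J$ is scalar, and in case {\rm(R2)} if $\alpha_1,\alpha_2$ are multiplicatively independent.
\end{enumerate}
\end{proposition}

Here (1) is in \cite[\S7.2]{I}, (2) is the stable manifold theorem for the lift, and (3) follows from \cite[Theorems 2.2, 2.4 and Lemma 9.2]{I}.

Root lattices are taken to be negative definite, and a {\sl root} is a vector of square $-2$. Let $\Lambda$ be the K3 lattice. We write $\Lambda=U\oplus\Lambda'$, where $U$ is the hyperbolic plane and $\Lambda'$ is even unimodular of signature $(2,18)$. By \cite[Corollary 1.12.3]{N2}, an even negative definite lattice embeds primitively in an indefinite even unimodular lattice of signature $(p,q)$ if its rank $r$ is at most $q$ and its discriminant group is generated by fewer than $p+q-r$ elements. This applies to $\rA_n\subset\Lambda$ for $n\le19$, to $\rA_n\subset\Lambda'$ for $n\le18$, and to $\rD_n,\rE_n\subset\Lambda$ for $n\le18$.

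We also use the following standard fact about a lattice of signature $(p,q)$.
\begin{itemize}
\item[(LF)] Given a compact set of positive $p$-dimensional subspaces, only finitely many roots are orthogonal to some member of it.
\end{itemize}

\begin{lemma}\label{lem:generic}
Let $N_0$ be a primitive negative definite sublattice of a lattice of signature $(p,q)$. For $\operatorname{rank}N_0\le r\le q$ there is a primitive negative definite sublattice $N\supset N_0$ of rank $r$ with the same roots as $N_0$.
\end{lemma}
\begin{proof}
It suffices to treat $r=q$. A root outside $N_0$ has nonzero projection to $N_0^\perp\otimes\bR$. So the positive $p$-spaces in $N_0^\perp\otimes\bR$ orthogonal to it form a closed nowhere dense set. By (LF), some rational positive $p$-space avoids all these sets. Let $N$ be its orthogonal complement.
\end{proof}

\section{Closed Geodesics and Automorphisms}\label{sec:geo}

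Fix a primitive negative definite sublattice $N\subset\Lambda$ of rank $18$. Fix also a vector $\nu\in N_\bR$ orthogonal to no root of $N$; it determines a system of simple roots. The lattice $T:=N^\perp$ has signature $(3,1)$. Let $\bH$ be one sheet of $\{u\in T_\bR\mid u^2=-1\}$, a hyperbolic $3$-space, and put
$$G:=\mathrm{SO}_0(T_\bR)\cong\mathrm{PSL}_2(\bC),\qquad G_\bZ:=G\cap\mathrm O(T).$$
Let $\Gamma\subset G_\bZ$ be a torsion-free subgroup of finite index acting trivially on $T^\vee/T$. It acts on $\Lambda$, fixing $N$ pointwise. It is a lattice in $G$, hence Zariski dense by Borel's theorem.

\subsection{Marked Surfaces along Geodesics}

We use the Torelli theorem and the surjectivity of the period map in the following form \cite[Chapter VIII]{BHPV}. Let $P\subset\Lambda_\bR$ be an oriented positive plane and $\kappa\in P^\perp$ a positive vector, with no root orthogonal to both. Then there is a unique marked K3 surface with period $P$ on which $\kappa$ is a K\"ahler class. Marked K3 surfaces form a non-Hausdorff complex manifold $\mathfrak M$ with a universal family, and the period map on $\mathfrak M$ is a local isomorphism.

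Let $Z$ be the set of $u\in\bH$ such that the positive $3$-space $u^\perp\subset T_\bR$ is orthogonal to a root of $\Lambda$ outside $N$. By (LF), $Z$ is closed and discrete. Each $u\in Z$ spans a rational line, since it is proportional to the projection of such a root.

A unit tangent vector of $\bH$ is a pair $\xi=(u,\kappa)$ with $\kappa\in u^\perp$ and $\kappa^2=1$. Let $\mathcal S$ be the set of those with $u\notin Z$. After orienting $T_\bR$ we get an oriented positive plane $P(\xi):=\langle u,\kappa\rangle^\perp\subset T_\bR$. It depends only on the oriented geodesic through $\xi$. In this way the oriented geodesics are identified with the points of the period domain $\Omega_T$ of $T$, which is a complex surface.

\begin{lemma}\label{lem:Phi}
There is a smooth $\Gamma$-equivariant map $\Phi:\mathcal S\to\mathfrak M$ such that $\Phi(\xi)$ has period $P(\xi)$ and $\kappa+\varepsilon\nu$ is K\"ahler on it for small $\varepsilon>0$. It is constant along geodesic segments that miss $Z$. The simple roots of $N$ are classes of $(-2)$-curves on every $\Phi(\xi)$.
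\end{lemma}
\begin{proof}
Let $\xi$ vary near a point of $\mathcal S$ and let $\varepsilon>0$ be small. By (LF), a root orthogonal to $P(\xi)$ and $\kappa+\varepsilon\nu$ would lie in $N$, contrary to the choice of $\nu$. So these data define a point of $\mathfrak M$. It depends continuously on $(\xi,\varepsilon)$, because being K\"ahler is an open condition in families. As the period map is a local isomorphism, this point is independent of $\varepsilon$, smooth in $\xi$, and locally constant along geodesics. Equivariance follows from uniqueness.

A simple root of $N$ is effective, and it is orthogonal to the nef class $\kappa$. Its irreducible components are therefore orthogonal to $P(\xi)+\bR\kappa=u^\perp$. So they are $(-2)$-curves whose classes are positive roots of $N$. By simplicity there is only one component, with multiplicity one.
\end{proof}

\subsection{Salem Elements}

An element $\gamma\in G_\bZ$ has eigenvalues $\lambda^{\pm1},e^{\pm\mathrm i\theta}$ with $\lambda\ge1$. Call it a {\sl Salem element} if $\lambda>1$ and $2\cos\theta\notin\bZ$. Then $2\cos\theta$ is conjugate to $\lambda+\lambda^{-1}$, so the characteristic polynomial of $\gamma$ is a Salem polynomial of degree $4$, and $\theta/\pi$ is irrational. Its axis, oriented from the repelling point $\gamma^-$ to the attracting point $\gamma^+$, is called a {\sl Salem axis}.

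The four eigenlines of $\gamma$ are Galois conjugate, and exactly two of them are real. Hence a Salem axis is determined, up to orientation, by one endpoint. Moreover the plane it spans contains no nonzero rational vector, because such a vector would be orthogonal to all four eigenlines. So the axis misses $Z$, and $\Phi$ takes on it a single value $X_\gamma$, with $\Pic(X_\gamma)=N$. If $\gamma\in\Gamma$, then $\gamma$ fixes this point of $\mathfrak M$. It is therefore induced by an automorphism $f_\gamma$ of $X_\gamma$, which satisfies (A) and preserves every curve.

We record an elementary fact about $2\times2$ matrices. Suppose that $g_j\in G$ have lifts $\tilde g_j\in\mathrm{SL}_2(\bC)$ such that
\begin{equation}\label{eq:limit}
\tilde g_j/\mu_j\to\Pi,\qquad|\mu_j|\to\infty,\qquad\Tr\Pi\ne0 .
\end{equation}
Then $\Pi$ has rank one and $g_j$ is loxodromic for large $j$. Its axis tends to the geodesic from $\ker\Pi$ to $\operatorname{im}\Pi$, and its rotation angle is $2\arg(\mu_j\Tr\Pi)+o(1)$. For a Salem element $a$ we have $\tilde a^i/\mu_a^i\to\Pi_a$, where $\mu_a$ is the larger eigenvalue of $\tilde a$ and $\Pi_a$ has kernel $a^-$ and image $a^+$. The arguments of the powers $\mu_a^i$ are dense in the circle.

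A set of geodesics is {\sl locally finite} if only finitely many of its members meet any compact subset of $\bH$.

\begin{lemma}\label{lem:salem}
{\rm(1)} For every $g_0\in G_\bZ$, the set of axes of Salem elements in $g_0\Gamma$ is not locally finite.

{\rm(2)} A set of Salem axes that is not locally finite yields infinitely many non-isomorphic surfaces $X_\gamma$.
\end{lemma}
\begin{proof}
(1) By Zariski density there is $a\in\Gamma$ with $\det(a^{12}-1)\neq0$ on $T$, and such an $a$ is a Salem element. For the same reason there is $g\in g_0\Gamma$ with $ga^+\neq a^\pm$. Then \eqref{eq:limit} holds for $ga^i$ with $\Pi=\tilde g\Pi_a$. Along a subsequence the rotation angle tends to $1$ modulo $2\pi$, so these elements are eventually Salem. Their axes tend to the geodesic from $a^-$ to $ga^+$. This limit shares exactly one endpoint with the axis of $a$, so it is not a Salem axis. Hence infinitely many of the axes are distinct.

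(2) An isomorphism $X_\gamma\cong X_{\gamma'}$ induces an isometry of $T$ carrying one period to the other. Since $\Gamma$ has finite index in $\mathrm O(T)$, each surface arises from finitely many $\Gamma$-orbits of axes. Each orbit is locally finite, as it covers a closed geodesic of $\Gamma\backslash\bH$.
\end{proof}

\section{Hyperbolic Components}\label{sec:hy}

Let $2\le n\le18$. By Lemma \ref{lem:generic} there is a primitive negative definite $M\subset\Lambda$ of rank $19$ with root system $\rA_{n+1}$. Write its roots as $e_i-e_j$, $0\le i\ne j\le n+1$, and put $c_i:=e_i-e_{i+1}$ for $1\le i\le n$. Choose a vector in $M$ orthogonal to $c_1,\dots,c_n$ but not to $e_0-e_1$, and let $N$ be its orthogonal complement in $M$. Then $N$ has rank $18$ and root system $\rA_n$. We apply \S\ref{sec:geo} to $N$, with simple roots $c_1,\dots,c_n$. The chosen vector is proportional to a point $o\in Z$.

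Let $C_i\subset\Phi(\xi)$ be the curve of class $c_i$. The tangent lines
$$\mathcal L_\xi:=T_pC_1,\qquad\{p\}=C_1\cap C_2,$$
form a smooth $\Gamma$-equivariant line bundle on $\mathcal S$. Since $\Gamma$ acts freely and properly, $\mathcal L$ has a smooth invariant Hermitian norm. Along a geodesic segment missing $Z$ the line $\mathcal L_\xi$ is constant, but its norm varies. Let $\psi:\mathcal S\to\bR$ be the derivative of the logarithm of the norm along the geodesic flow. This function is smooth and $\Gamma$-invariant.

Put $F(\sigma):=\int_\sigma\psi$ for an oriented segment $\sigma$ missing $Z$. For a Salem element $\gamma\in\Gamma$, let $F(\gamma)$ be the integral over one period of its axis. By invariance of the norm, $f_\gamma$ acts on $T_pC_1$ by a number of modulus $e^{\pm F(\gamma)}$. Proposition \ref{prop:mult} gives
\begin{equation}\label{eq:F}
F(\gamma)\neq0\quad\Longrightarrow\quad\text{the $\rA_n$-component of $(X_\gamma,f_\gamma)$ is in case (Hy).}
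\end{equation}

\subsection{Wall Crossing}

Call a geodesic through $o$ {\sl generic} if the only rational line in the plane it spans is $\bR o$. Such a geodesic meets $Z$ only at $o$, and its period has Picard lattice $M$.

\begin{lemma}\label{lem:wall}
There is a sign $\epsilon=\pm1$ with the following property. Let $\sigma$ be any oriented compact segment of a generic geodesic, with $o$ in its interior. If segments $\sigma_j$ missing $Z$ converge to $\sigma$, then $\epsilon F(\sigma_j)\to+\infty$.
\end{lemma}
\begin{proof}
The roots $e_i-e_0$, $1\le i\le n+1$, all have the same projection to $T_\bR$, a nonzero multiple of $o$. On any geodesic passing through $o$ at time $0$, the tangent vector $\kappa$ at time $r$ satisfies $(\kappa,o)=-\sinh r$. Hence $\Phi$ takes two values $X^{\rm I}$, $X^{\rm II}$ on the two sides of $o$, whose $(-2)$-curves have the classes
$$\text{I}:\ c_1,\dots,c_n,\ e_{n+1}-e_0;\qquad\qquad\text{II}:\ e_0-e_1,\ c_1,\dots,c_n .$$
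Which of the two comes first does not depend on the geodesic. These are the only root bases of $M$ containing $c_1,\dots,c_n$. Let $\omega_0$ be the common period, let $B\subset\Omega_T$ be a small ball around it, and let $\mathcal X^{\rm I},\mathcal X^{\rm II}\to B$ be the marked families through $X^{\rm I},X^{\rm II}$.

Recall the simultaneous resolution of
$$xy=(z-a_1)\cdots(z-a_{n+2}).$$
It is the closure of the graph of the functions $x/\prod_{k\le i}(z-a_k)$, $1\le i\le n+1$. The $i$-th function is a coordinate on the $i$-th exceptional curve, vanishing where that curve meets the next one. Modulo translations of $z$, this family is the semi-universal deformation of the minimal resolution of the $\rA_{n+1}$-singularity. The $i$-th curve persists exactly where $a_i=a_{i+1}$. These facts are due to Brieskorn, Tyurina and others; see \cite[\S\S1, 3, 4]{KM}.

Near the chain in its central fiber, $\mathcal X^{\rm I}$ is induced from this family. The first $n$ curves persist over $B$, so we may assume
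$$(a_1,\dots,a_{n+2})=(0,\dots,0,t),$$
where $t$ is holomorphic on $B$ and $t(\omega_0)=0$. If $t(\omega)=0$, the last curve persists as well, so the geodesic $\omega$ passes through $o$.

Now resolve the same family $xy=z^{n+1}(z-t)$ using the order $(t,0,\dots,0)$. The two resolutions agree away from $x=y=z=0$. So, after shrinking $B$, we may replace the first by the second inside $\mathcal X^{\rm I}$ and obtain a family $\mathcal X'\to B$ of K3 surfaces. Over $\{t\ne0\}$ it is isomorphic to $\mathcal X^{\rm I}$, and hence it inherits a marking with the same periods and positive cones. The isomorphism sends the $i$-th curve of the first resolution to the $(i+1)$-st curve of the second, for $1\le i\le n$. In the central fiber of $\mathcal X'$, therefore, $c_1,\dots,c_n$ are classes of curves and the remaining curve meets $C_1$. Since $n\ge2$, the root basis is II. By the Torelli theorem, $\mathcal X'=\mathcal X^{\rm II}$ after shrinking $B$.

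Thus $C_1$ has the coordinate $\zeta_{\rm I}=x/z$ at $p$ in $\mathcal X^{\rm I}$, and the coordinate $\zeta_{\rm II}=x/(z(z-t))$ in $\mathcal X^{\rm II}$. As $z=0$ on $C_1$,
$$\frac{\partial}{\partial\zeta_{\rm II}}=-t\,\frac{\partial}{\partial\zeta_{\rm I}}\qquad\text{over }\{t\neq0\}.$$
These two vectors are continuous frames of $\mathcal L$ near the respective ends of $\sigma$. Let $\omega_j$ be the period of $\sigma_j$. Then $t(\omega_j)\neq0$ for large $j$, and
$$F(\sigma_j)=\pm\log|t(\omega_j)|+O(1),$$
with a sign that depends only on which of I and II comes first. Since $t(\omega_j)\to0$, the lemma follows.
\end{proof}

\subsection{Closed Geodesics near the Wall}

\begin{proposition}\label{prop:hy}
Let $\mathcal B$ be the set of unoriented axes of Salem elements $\gamma\in\Gamma$ with $F(\gamma)\ne0$. Then $\mathcal B$ is not locally finite.
\end{proposition}
\begin{proof}
Suppose that it is. Let $\iota$ be the point reflection of $\bH$ at $o$, which is $1$ on $o$ and $-1$ on $o^\perp$. By Lemma \ref{lem:salem}(1) there is a Salem element $a\in\Gamma$ whose axis is not in $\mathcal B\cup\iota\mathcal B$. As $\iota$ is defined over $\bQ$, we may replace $a$ by a power and assume that $b:=\iota a^{-1}\iota$ lies in $\Gamma$. Then $b$ is a Salem element, $b^\pm=\iota a^\mp$, and
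\begin{equation}\label{eq:zero}
F(a)=F(b)=0 .
\end{equation}

Let $\ell_0$ be the geodesic from $a^-$ to $b^+$, and $\ell_1$ the geodesic from $b^-$ to $a^+$. Both pass through $o$. Both are generic: the isotropic lines of a rational plane are defined over a field of degree at most $2$, whereas $a^\pm$ have degree $4$.

Since $\iota$ fixes no point at infinity, we have $a^+\neq b^-$ and $b^+\neq a^-$. Hence $\Tr(\Pi_b\Pi_a)\ne0$. By \eqref{eq:limit} we can choose $i=i(j)\to\infty$ so that
$$\gamma_j:=b^ja^i$$
is a Salem element for all large $j$. Its axis $m_j$ tends to $\ell_0$. The geodesic $m_j':=a^im_j=b^{-j}m_j$ is the axis of $a^ib^j$, and it tends to $\ell_1$.

The axes of $a$ and $b$ miss $Z$ and cover closed geodesics. So there is $r>0$ such that $\psi$ is defined, bounded and Lipschitz over their $r$-neighborhoods. Choose segments $[p,q]\subset\ell_0$ and $[p',q']\subset\ell_1$ with $o$ in their interiors. Take them so long that $p,q'$ are within $r/2$ of the axis of $a$, and $q,p'$ are within $r/2$ of the axis of $b$. Take segments $[p_j,q_j]\subset m_j$ and $[p_j',q_j']\subset m_j'$ converging to them. Since $\gamma_j(a^{-i}q_j')=b^jq_j'$, one period of $m_j$ is the concatenation of
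$$[a^{-i}q_j',\,p_j],\qquad[p_j,\,q_j],\qquad[q_j,\,b^jp_j'],\qquad b^j[p_j',\,q_j'] .$$

Both ends of the first segment are within $r$ of the axis of $a$. By hyperbolic geometry the whole segment stays within $r$ of that axis, and its unit tangent vector at distance $d$ from the nearer end is within $O(e^{-d})$ of the oriented axis. So the integral of $\psi$ over this segment differs by $O(1)$ from the integral over its projection to the axis. It therefore equals $iF(a)+O(1)$. In the same way the third segment contributes $jF(b)+O(1)$. By \eqref{eq:zero},
$$F(\gamma_j)=F([p_j,q_j])+F([p_j',q_j'])+O(1).$$
By Lemma \ref{lem:wall}, both terms tend to infinity with the {\sl same} sign. So $m_j\in\mathcal B$ for large $j$. But the $m_j$ miss $o$ and converge to $\ell_0\ni o$, which contradicts local finiteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)}]
For $n\ge2$, combine Proposition \ref{prop:hy}, Lemma \ref{lem:salem}(2) and \eqref{eq:F}.

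For $n=1$ we use Kummer surfaces, as in \cite{M1}. For an integer $k\ge1$, the polynomial $z^4+kz^2+z+1$ has non-real roots $\alpha_1,\bar\alpha_1,\alpha_2,\bar\alpha_2$. Its companion matrix defines an automorphism of a complex $2$-torus with eigenvalues $\alpha_1,\alpha_2$. These are the multipliers of an $\rA_1$-component of the Kummer surface, and $\delta=\alpha_1\alpha_2$. The numbers $|\alpha_1|^2+|\alpha_1|^{-2}$ and $\tau=\delta+\delta^{-1}$ are roots of the resolvent cubic $(w-k)(w^2-4)-1$. This cubic is irreducible, with two roots in $(-2,2)$ and one root greater than $2$. So (A) holds and $|\alpha_1|\neq1$.

The surface determines $\bQ(\delta)$, which is the field of definition of its period point. Now $\tau\pm2$ are units with difference $4$. By Siegel's theorem on unit equations, each field occurs for only finitely many $k$.
\end{proof}

\section{Rotation Domains of Rank One}\label{sec:r1}

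\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
(1) Types $\rD$ and $\rE$. By Lemma \ref{lem:generic} there is a lattice $N$ as in \S\ref{sec:geo} with root system $D$. Apply Lemma \ref{lem:salem} with $g_0=1$, and then Theorem \ref{thm:I}.

(2) Type $\rA_n$ with $n\ge2$. Choose $N\subset\Lambda'$ of rank $18$ with root system $\rA_n$. The isometry $g_0:=1_U\oplus(-1_{\Lambda'})$ acts on $T$ as the rotation by $\pi$ of a positive plane, hence as an element of $G_\bZ$. Let $w_0$ be the longest element of the Weyl group of $N$. Let $\gamma\in\Gamma$ be such that $g_0\gamma$ is a Salem element on $T$. The isometry $w_0g_0\gamma$ of $\Lambda$ preserves the period and the positive cone of $X_{g_0\gamma}$. On $N$ it acts as $-w_0$, which reverses the chain of simple roots. It is therefore induced by an automorphism with reflectional symmetry. The square of this automorphism has trivial symmetry, and it is in case (R1) by Theorem \ref{thm:I}. Lemma \ref{lem:salem} gives infinitely many surfaces.

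(3) Type $\rA_1$. The quaternion group $Q$ of order $8$ acts symplectically on some K3 surface \cite{Mu}, and hence on $\Lambda$. By \cite{N1}, its coinvariant lattice $N_0$ is negative definite without roots, and symplectic automorphisms of orders $2$ and $4$ have $8$ and $4$ fixed points. By the Lefschetz formula the invariant lattice has rank $(22+6+6\cdot2)/8=5$, so $N_0$ has rank $17$. Enlarge it to a lattice $N$ of rank $18$ without roots.

Let $\gamma\in\Gamma$ be a Salem element. The surface $X_\gamma$ has no curves. By the Torelli theorem $Q$ acts on it symplectically and commutes with $f_\gamma$. Each of the three subgroups of order $4$ fixes $4$ of the $8$ fixed points of the central involution. Two of them thus have a common fixed point $p$, which is fixed by $Q$. A power $f$ of $f_\gamma$ fixes $p$, and $(df)_p$ is scalar by Schur's lemma.

Let $X$ be the minimal resolution of the quotient of $X_\gamma$ by the central involution. It is a K3 surface to which $f$ descends. The $\rA_1$-component over $p$ is in case (R1) by Proposition \ref{prop:mult}(3). Finally, $X_\gamma$ is recovered from the double cover of $X$ branched along all eight of its curves. So Lemma \ref{lem:salem} again gives infinitely many surfaces.
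\end{proof}

\begin{remark}
In (3) the point $p$ is itself a center of a rotation domain of rank $1$, by \cite[Theorems 2.1, 2.2 and Lemma 9.1]{I}. Hence infinitely many K3 surfaces without curves carry such a domain. Two examples, due to Takada, appear in \cite[Example 10.7]{I}.
\end{remark}

\section{Rotation Domains of Rank Two}\label{sec:r2}

The cases $n=1,2,6,7$ of Theorem \ref{thm:main}(iii) are in \cite[Theorem 9.7 and Table 8.1]{I}. We treat the other ten.

\subsection{Construction of the Automorphisms}

Let $S(z)=z^kR(z+z^{-1})$ be a Salem polynomial. The next lemma combines gluing, as in \cite{M2}, with a local-global argument of the kind used in \cite{GM,BT}.

\begin{lemma}\label{lem:glue}
Let $N$ be an even negative definite lattice of rank $22-2k$, with an isometry $h$ fixing its roots. Let $T_0$ be an even non-degenerate lattice of any signature, with an isometry of characteristic polynomial $S$. Suppose that for each prime $p$ there is $u_p\in\bZ_p^\times$ such that the discriminant forms $u_pq_{T_0}$ and $-q_N$ have equivariantly isomorphic $p$-parts. Then for every root $\tau\in(-2,2)$ of $R$ there is a K3 surface automorphism $f:X\to X$ with $\Pic(X)=N$, $f^*|_N=h$ and $\delta+\delta^{-1}=\tau$.
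\end{lemma}
\begin{proof}
Put $\mathbf K=\bQ[z]/(S)$ and $\mathbf k=\bQ[w]/(R)$, where $w=z+z^{-1}$. Identify $T_0\otimes\bQ$ with $\mathbf K$. Its form is $\Tr(d_0x\bar y)$ for some $d_0\in\mathbf k^\times$.

Define ideles $d^\pm$ of $\mathbf k$ as follows. They equal $u_pd_0$ above each prime $p$, they equal $\pm1$ at the real place $\tau$, and they equal $-1$ at the other real places. The place $\tau$ becomes complex in $\mathbf K$, so $d^+$ and $d^-$ have different Artin symbols for $\mathbf K/\mathbf k$. Hence one of them equals $d\,e\bar e$, with $d\in\mathbf k^\times$ and $e$ an idele of $\mathbf K$. Consider
$$T:=\mathbf K\cap\prod_pe_p(T_0\otimes\bZ_p)\qquad\text{with the form}\quad\Tr(d\,x\bar y).$$
At each $p$ it is equivariantly isometric to $T_0$ scaled by $u_p$. So $T$ and $N$ glue to an even unimodular lattice on which $z\oplus h$ acts.

The split real place contributes $(1,1)$ to the signature of $T$, and every other real place contributes $(2,0)$ or $(0,2)$ according to the sign of $d$. In the case of $d^-$ the glued lattice would have signature $(1,21)$, which is impossible modulo $8$. So it is $\Lambda$, and the eigenplane belonging to $\tau$ is positive. Take this plane as the period. The Picard lattice is $N$, because $S$ is irreducible. The isometry preserves the positive cone and fixes the roots of $N$, so the Torelli theorem applies.
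\end{proof}

Our data are in Table \ref{tab:r2}. Each $R$ is irreducible, with one root greater than $2$ and the others in $(-2,2)$. The last four columns are explained in \S\ref{ss:fpf}.

\begin{table}[h]
\centering\small
\begin{tabular}{rllrrrr}
\hline
$n$ & $N$ & $R(w)$ & $\tau$ & $q(\tau)$ & $\tau'$ & $q(\tau')$\\
\hline
3 & $(\rA_3\oplus\langle-52\rangle)^+\oplus\rE_8$ & $w^5+w^4-5w^3-6w^2+w+1$ & $-0.392$ & $0.5$ & $-1.901$ & $13.5$\\
4 & $\rA_4\oplus\rE_8$ & $w^5-6w^3-w^2+7w+1$ & $-0.142$ & $0.04$ & $-1.939$ & $7.8$\\
5 & $(\rA_5\oplus\langle-10\rangle)^+\oplus\rE_8$ & $w^4-w^3-4w^2+2w+1$ & $-1.751$ & $1.3$ & $-0.318$ & $9.1$\\
8 & $(\rA_8\oplus\rA_2(3))^+$ & $w^6-7w^4+13w^2-w-5$ & $1.368$ & $1.0$ & $-0.653$ & $4.4$\\
9 & $(\rA_9\oplus\langle-6\rangle)^+$ & $w^6-7w^4-2w^3+12w^2+6w-1$ & $0.133$ & $0.1$ & $-1.871$ & $5.2$\\
10 & $\rA_{10}$ & $w^6+w^5-6w^4-6w^3+7w^2+5w-1$ & $0.167$ & $2.5$ & $1.073$ & $5.1$\\
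11 & \cite[Table 8.1, No.\,29]{I} & $w^4-6w^2-w+7$ & $-1.843$ & $0.1$ & $1.112$ & $5.3$\\
12 & $\rA_{12}$ & $w^5+w^4-5w^3-6w^2+w+1$ & $-0.392$ & $3.4$ & $0.426$ & $5.0$\\
13 & $(\rA_{13}\oplus\rA_1)^+$ & $w^4-5w^2-2w+1$ & $0.291$ & $2.1$ & $-0.751$ & $11.1$\\
14 & $(\rA_{14}\oplus\rA_2)^+$ & $w^3-5w-3$ & $-0.657$ & $0.7$ & $-1.834$ & $6.0$\\
\hline
\end{tabular}
\caption{Data for rotation domains of rank $2$; decimals are rounded.}\label{tab:r2}
\end{table}

Let $[i]\in\rA_r^\vee$ be the $i$-th fundamental weight. It is a shortest vector in its class, of square $-i(r+1-i)/(r+1)$. Let $v$ generate the summand $\langle\,\cdot\,\rangle$. For $n=3,5,9,13,14$, the sign $+$ denotes the overlattice obtained by adjoining, respectively,
$$([1],v/4),\qquad([3],v/2),\qquad([5],v/2),\qquad([7],[1]),\qquad([5],[1]).$$
These vectors have square $-4$, and the overlattices have no new roots. For $n=5,9$ let $h$ be $-1$ on $v$ and $1$ on $v^\perp$. For $n=3,4,10,12,13,14$ let $h=1$. The pairs $(N,h)$ for $n=8,11$ are defined in the next proof.

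\begin{proposition}\label{prop:exist}
Every row of Table \ref{tab:r2} satisfies the hypothesis of Lemma \ref{lem:glue}.
\end{proposition}
\begin{proof}
Let $L(R)$ be the principal lattice of \cite{M2}, that is, $\bZ[z]/(S)$ with the form $\Tr(x\bar y/R'(w))$. It is even. Its dual is generated over $\bZ[z]$ by $e=(z-z^{-1})^{-1}$, so its discriminant group is $\bZ[z]/(S,z^2-1)$. Partial fractions give
\begin{equation}\label{eq:ee}
(e,e)=\frac12\Bigl(\frac1{R(2)}-\frac1{R(-2)}\Bigr).
\end{equation}
This holds for every monic separable $R\in\bZ[w]$ with $R(\pm2)\neq0$.

(1) For $n=3,4,5,9,10,12,13,14$ the pair $(|R(2)|,|R(-2)|)$ is, respectively,
$$(13,1),\ (5,1),\ (3,5),\ (5,3),\ (11,1),\ (13,1),\ (7,1),\ (5,1).$$
Both $N$ and $T_0:=L(R)$ have discriminant group $\bZ/R(2)\oplus\bZ/R(-2)$, with the action $1\oplus(-1)$. Any two non-degenerate forms on $\bZ/p$, $p$ odd, are proportional. So the units $u_p$ exist.

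(2) For $n=8$ put $\tilde R=(w+1)R$, and let $W$ be $L(\tilde R)$ with the sign of the form reversed. We have $\tilde R(2)=-9$ and $\tilde R(-2)=-1$. So $W^\vee/W\cong\bZ/9$ with trivial action, and $(e,e)=-4/9$ by \eqref{eq:ee}. Adjoining $([1],4e)$, of square $-8$, to $\rA_8\oplus W$ gives an even unimodular lattice with the isometry $1\oplus z$. In it let $T_0$ be the kernel of $S$, let $N:=T_0^\perp$, and let $h$ be the induced isometry. The condition on discriminant forms holds with $u_p=1$.

It remains to identify $N$. The lattice $T_0=(z^2+z+1)W$ is $L(R)$ with its form twisted by $-(w+1)$. As $R(-1)=3$, its determinant has absolute value $3\cdot3^2=27$. The kernel of $z^2+z+1$ is $S(z)W$, which is $L(w+1)$ scaled by $-R(-1)$, that is, $\rA_2(3)$. Hence $N$ contains $\rA_8\oplus\rA_2(3)$ with index $3$, both summands being primitive. A vector of $N$ outside this sum has first component in the class $\pm[3]$, of square at most $-2$, and nonzero second component. So it is not a root, and $N$ has root system $\rA_8$.

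(3) For $n=11$ let $(N,h)$ and $T_0$ be the Picard lattice and the transcendental lattice of the example cited in the table. There $N$ has root system $\rA_{11}$, the symmetry is trivial, and $\Tr h=10$ \cite[Table 8.1 and \S8.1]{I}. That example is hyperbolic, but Lemma \ref{lem:glue} allows us to change its root $\tau$.
\end{proof}

\subsection{Calculation of the Multipliers}\label{ss:fpf}

Put $\hat\tau=\delta^{1/2}+\delta^{-1/2}$, so that $\hat\tau^2=\tau+2$. Define polynomials $H_r$, $K_r$ by
$$H_r(z+z^{-1})=z^r+z^{-r},\qquad K_r(z+z^{-1})=\frac{z^{r+1}-z^{-r-1}}{z-z^{-1}} .$$
We use two fixed point formulas from \cite[\S7.1, Theorem 7.3 and Lemma 7.12]{I}. In each, the sum runs over the invariant exceptional components and the fixed points off $\mathcal E(X)$.
\begin{itemize}
\item[(F1)] The number $2+\Tr(f^*|H^2(X))$ is a sum of positive integers. An $\rE_8$-component contributes $9$. An $\rA_r$-component with trivial symmetry contributes at least $r+1$, with equality if and only if neither $\alpha_1^{r+1}$ nor $\alpha_2^{r+1}$ is $1$.
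\item[(F2)] The number $\hat\tau$ is a sum of local terms. An $\rA_r$-component with equality in (F1) contributes
$$\frac{K_r(\hat\tau)}{H_{r+1}(\hat\tau)-(\alpha^{r+1}+\alpha^{-r-1})},$$
and the same expression with $r=0$ applies to a simple fixed point. An $\rE_8$-component contributes $\hat\tau(1-\Theta^{-1})$, where
$$\Theta=\frac{(\tau^2-4)(\tau+1)(\tau^2+\tau-1)}{\tau^5+\tau^4-5\tau^3-5\tau^2+4\tau+3}.$$
\end{itemize}
The term for $\rA_r$ covers both cases (C1) and (C2) of \cite[Theorem 7.3]{I}, since $H_{r+1}-H_{|r+1-2i|}=(H_2-2)K_{i-1}K_{r-i}$.

\begin{lemma}\label{lem:c}
Let $f$ arise from a row of Table \ref{tab:r2}. For its $\rA_n$-component put $c:=\alpha^{n+1}+\alpha^{-n-1}$. If $n\le12$, then
$$c=H_{n+1}(\hat\tau)-\Theta\,K_n(\hat\tau)/\hat\tau ,$$
where $\Theta$ is replaced by $1$ if there is no $\rE_8$-component. If $n=13$, then $c=(1+3\tau-\tau^3)/(\tau+1)$. If $n=14$, then $c=-1/\hat\tau$.
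\end{lemma}
\begin{proof}
The trace of $f^*$ is $\Tr h$ plus the sum of the roots of $R$. In the ten rows, $2+\Tr f^*$ equals
$$13,\ 14,\ 15,\ 9,\ 10,\ 11,\ 12,\ 13,\ 16,\ 18 .$$
In each row this is the least value that (F1) allows for the exceptional components alone. So equality holds for every component, and there is no fixed point off $\mathcal E(X)$. For $n\le12$ the formula now follows from (F2).

For $n=13,14$ write $n+1=lm$ with $(l,m)=(7,2),(5,3)$. The components are $\rA_{lm-1}$ and $\rA_{m-1}$. The glue vector has order $m$ in the discriminant group of each of them. It therefore defines an unramified cyclic cover of $X\setminus\mathcal E(X)$ of degree $m$ that is connected near each component. Filling in two points, with local models $\bC^2/\bZ_l$ and $\bC^2$, and resolving, we get a compact surface $Y$. It carries a nowhere vanishing holomorphic $2$-form and a rational curve, so it is a K3 surface.

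The map $f$ has $m$ lifts $f_1,\dots,f_m$ to $Y$, all with twist number $\delta$. The fixed points of $f_j$ lie on the $\rA_{l-1}$-component, which has trivial symmetry, or at the second added point. Equality in (F1) for $f$ implies equality for this component, and it implies that the point is simple. With $H=H_l(\hat\tau)$ and $K=K_{l-1}(\hat\tau)$, formula (F2) reads
$$\hat\tau=\frac K{H-A_j}+\frac1{\hat\tau-B_j},\qquad j=1,\dots,m .$$
The lifts differ by deck transformations. So the $A_j$ are the numbers $\zeta\alpha^l+\zeta^{-1}\alpha^{-l}$ with $\zeta^m=1$, and the $B_j$ are of the form $\zeta\beta+\zeta^{-1}\beta^{-1}$ with $\zeta^m=1$. Thus
$$\prod_j(x-A_j)=H_m(x)-c,\qquad\sum_jB_j=0 .$$
Put $y:=H-K/\hat\tau$. The fixed point formula becomes
$$\hat\tau-B_j=\frac1{\hat\tau}+\frac K{\hat\tau^2(y-A_j)} .$$
Summing over $j$ and using $H_m'=mK_{m-1}$, we obtain
$$c=H_m(y)-\frac{K\,K_{m-1}(y)}{\hat\tau(\tau+1)} .$$
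For $l=7$ we have $K=\tau^3+\tau^2-2\tau-1$ and $\hat\tau y=\tau^4-5\tau^2-\tau+3$. For $l=5$ we have $K=\tau^2+\tau-1$ and $\hat\tau y=\tau^3-4\tau-1$. In both cases $R(\tau)=0$ gives $\hat\tau y=\tau+2$, that is, $y=\hat\tau$. Substitution yields the stated values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(iii)}]
By Lemma \ref{lem:c}, $c$ is real and $c^2=q(\tau)$ for an explicit rational function $q\in\bQ(w)$. Table \ref{tab:r2} lists roots $\tau,\tau'$ of $R$ with $q(\tau)<4<q(\tau')$. Take the automorphism belonging to $\tau$. Then $\alpha$ is algebraic of modulus $1$.

Suppose that $\alpha_1,\alpha_2$ are multiplicatively dependent. Since $\delta$ is not a root of unity, there is a relation $\alpha^r=\delta^s$ with integers $r\neq0$ and $s$. Apply a Galois automorphism sending $\tau$ to $\tau'$. The image of $\delta$ has modulus $1$, because $\tau'\in(-2,2)$. Hence so has the image of $\alpha$, which forces $q(\tau')\le4$, a contradiction. By Proposition \ref{prop:mult}(3), the $\rA_n$-component is in case (R2).
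\end{proof}

\end{document}
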